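\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper, margin={2.5cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\F}{\mathcal F}
\newcommand{\calD}{\mathcal D}
\newcommand{\bl}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The spine of a Fleming-Viot type process]{A short proof of the limit theorem for the spine of a Fleming-Viot type process}
\author{Claude}
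\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bieniek and Burdzy that the spine of a Fleming-Viot particle system on a finite space converges, as the number $N$ of particles grows, to the driving process conditioned to survive forever. We show that on $[0,t]$ the whole system, with its spine marked, is within $C\sqrt{(1+t)/N}$ in total variation of an explicit Markov chain with an immortal particle. The doubling of the branching rate along the spine and the distribution of the side branches follow from the same comparison.
\end{abstract}

\maketitle

\section{Introduction}

A critical branching process conditioned on survival has a classical description in terms of an immortal individual \cite{Evans,LPP}. For binary branching, this individual moves as an $h$-process and gives birth at twice the usual rate, and its children found unconditioned copies of the process.

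The Fleming-Viot process of \cite{BHM} has a constant number $N$ of particles, so it survives without conditioning. It contains exactly one infinite line of descent, called the spine \cite{GK,BB}. Bieniek and Burdzy \cite{BB} showed that if the driving process is a finite Markov chain then the classical picture appears when $N\to\infty$. Their main theorem says that the spine converges to the driving process conditioned never to be killed. They also identified the limiting branching rate along the spine and the limiting distribution of a side branch.

The proof of the main theorem in \cite{BB} represents the ancestral paths as a Fleming-Viot process in a function space and applies to it the law of large numbers of Villemonais \cite{V}. It then uses the long time behavior of chains conditioned on their endpoints \cite{DS} and a diagonal argument. The branching rate requires a separate and much longer analysis of short time intervals. Burdzy and Engl\"ander \cite{BE} adapted the first of these arguments to Brownian motion. Tough \cite{T} treated reflected diffusions with soft killing by means of a Wright-Fisher scaling limit.

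Our proof of the main theorem uses no law of large numbers for the interacting system, no path-valued process and no long time asymptotics. Let $h$ be the positive eigenfunction of the killed chain, and let $\delta$ be the largest error made in guessing that the spine starts from a given set of particles with probability proportional to the sum of $h$ over that set. Running the system for one unit of time gives
\[
\delta\le(1-c)\,\delta+C/\sqrt N,\qquad c>0,
\]
for large $N$. So $\delta$ is small, and a comparison of jump rates turns this into the theorem, with a rate of convergence in total variation. The two results on branching are then obtained together, without the assumption made in \cite{BB} that the limiting initial distribution charges every state. Like \cite{BB}, we prove the limit theorems only for finite spaces.

Several ingredients are borrowed. The observation that particles at the same site are equally likely to carry the spine is from \cite{BB}. The system with an immortal particle is a variant of the system with a frozen ancestral line of Arnaudon and Del Moral \cite{ADM}, which goes back to \cite{ADH}; see \cite{Ban} for related changes of measure in the style of \cite{LPP}. The factor $1-1/N$ attached to each killing appears in \cite{V}, and the weighting of particles by $h$ in \cite{T}. The contraction is of Doeblin's type. What appears to be new is the inequality for $\delta$, which ties these finite time constructions to the true spine, an object determined by the infinite future. For fixed $N$, the probabilities of carrying the spine are studied in \cite{LL}.

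Section \ref{sec:def} fixes the notation. Section \ref{sec:spine} constructs the spine, by a short argument which also covers general driving processes. Section \ref{sec:imm} introduces the immortal particle, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:side} deals with the branching rate and the side branches.

\section{Basic definitions}\label{sec:def}

Let $Y$ be a continuous time Markov chain on $\{0,1,\dots,n\}$ with transition rate matrix $(q_{xy})$. We assume that $0$ is absorbing, that $F=\{1,\dots,n\}$ is a communicating class, and that the killing rate $\kappa(x)=q_{x0}$ is positive for some $x\in F$. Let $\zeta$ be the hitting time of $0$ and let $Q=(q_{xy})_{x,y\in F}$. The letter $C$ denotes constants which depend only on the rates and may change from line to line. We write $\mu(f)=\sum_x\mu(x)f(x)$.

By the Perron-Frobenius theorem, $Qh=-\gamma h$ for some $h:F\to(0,\infty)$ and some real $\gamma$. For distinct $x,y\in F$ let $\wh q_{xy}=q_{xy}h(y)/h(x)$. Then
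\begin{equation}\label{eq:h}
\sum_{y\in F\setminus\{x\}}\wh q_{xy}=-q_{xx}-\gamma .
\end{equation}
The process $Y$ started from a distribution $\mu$ on $F$ and \emph{conditioned never to leave $F$} is the $h$-process $Y^\infty_\mu$, that is, the chain on $F$ with rates $\wh q_{xy}$ and initial distribution $h(x)\mu(x)/\mu(h)$. It is also the limit of $Y$ conditioned on $\{\zeta>u\}$ as $u\to\infty$ (see \cite{DS}), but we will not need this.

The Fleming-Viot process $\X_t=(X^1_t,\dots,X^N_t)\in F^N$, $N\ge2$, consists of particles which follow independent copies of $Y$ until they are killed. A killed particle jumps at once onto one of the others, chosen uniformly, and continues from there. Thus there are two kinds of events:
\begin{enumerate}[(i)]
\item a particle \emph{moves} from $x$ to $y\in F\setminus\{x\}$, at rate $q_{xy}$;
\item particle $k$ \emph{jumps onto} particle $l\ne k$, at rate $\kappa(X^k_t)/(N-1)$.
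\end{enumerate}
In case (ii) the line of descent occupied by $k$ ends, and that of $l$ branches into two lines, occupied by $k$ and $l$. In this way every particle at time $t$ has one ancestor at each time $s\le t$. The \emph{history} on $[0,t]$ is the list of all events up to time $t$, with their times. It generates the $\sigma$-field $\F_t$.

Let $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$. The distribution of the process started from $\x=(x_1,\dots,x_N)$ is denoted by $\P$, or by $\P_\x$ if necessary. We take $\x$ to be deterministic. The limit theorems extend to random initial configurations with $\mu^N_0\to\mu$ in probability, by conditioning on $\X_0$.

\section{Existence and uniqueness of the spine}\label{sec:spine}

In this section only, we allow the generality of \cite[Thm.~3.1]{BB}. The driving process may be any right continuous strong Markov process, not necessarily time homogeneous, killed on leaving a Borel set $F$. We assume that, from any starting time $s$ and any point of $F$, the exit time is a stopping time which lies in $(s,\infty)$ a.s.\ and whose distribution has no atoms. Let $\tau_1<\tau_2<\cdots$ be the killing times in the particle system, which is defined up to $\tau_\infty=\lim_k\tau_k$. In the finite setting the rates are bounded, so $\tau_\infty=\infty$.

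\begin{theorem}\label{thm:spine}
Almost surely, for every $t<\tau_\infty$ exactly one particle $\chi_t$ at time $t$ has descendants at all times in $[t,\tau_\infty)$. These particles form a line of descent, the only one that branches infinitely often.
\end{theorem}

The \emph{spine} is the process $J^N_t=X^{\chi_t}_t$.

\begin{proof}
{\it Step 1}. We claim that all particles at time $\tau_{N-1}$ descend from one initial particle with probability bounded away from $0$, uniformly in the starting time and configuration. In the finite setting this is clear, because the probability is positive for each of finitely many configurations. The rest of this step is needed only for general $Y$.

Let $Y^i$ be the path followed by particle $i$ until its first killing time $T_i$. Choose $j$ with $\P(T_j>\max_{i\ne j}T_i)\ge1/N$. Condition on the times $T_i$, $i\neq j$, list them as $s_1<\dots<s_{N-1}=s$, and consider the martingale $R_u=\P(T_j>s\mid Y^j_r,\,r\le u)$, $u\le s$. Let $G$ be the event that $T_j>s$ and that every other particle jumps onto $j$ when first killed and then survives beyond $s$. On $G$ all particles at time $\tau_{N-1}=s$ descend from $j$. By the Markov property and $R_s=\bl_{\{T_j>s\}}$, the conditional probability of $G$ is
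\[
(N-1)^{-(N-1)}\,\E\big(R_{s_1}\cdots R_{s_{N-1}}\big)\ge (N-1)^{-(N-1)}\,\P(T_j>s)^{N-1}.
\]
The inequality follows by conditioning at $s_{N-2},\dots,s_1$ in turn, since powers of $R$ are submartingales. Averaging and using Jensen's inequality, we get $\P(G)\ge(N(N-1))^{-(N-1)}$.

{\it Step 2}. By Step 1 and the strong Markov property, a.s.\ there are infinitely many $k$ such that all particles at time $\tau_{k+N-1}$ descend from one particle at time $\tau_k$. For fixed $t$, the set of time $t$ ancestors of the population at time $u$ is nonempty and decreases in $u$, so it is eventually a single point $\chi_t$. Ancestors of $\chi_t$ also have descendants at all later times, so $\chi$ is a line of descent. It branches in $(\tau_k,\tau_{k+N-1}]$ for each $k$ as above. Any line that branches infinitely often extends to $\tau_\infty$, and hence equals $\chi$.
\end{proof}

\section{A Fleming-Viot process with an immortal particle}\label{sec:imm}

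We return to the finite setting. For $\x\in F^N$ let
\[
\pi_i(\x)=\frac{h(x_i)}{h(x_1)+\dots+h(x_N)} .
\]
We define a second particle system, with distribution $\hP$, in which one particle $\xi_t$ is marked. It starts from $\X_0=\x$, with $\xi_0=i$ with probability $\pi_i(\x)$, and evolves as follows.
\begin{enumerate}[(a)]
\item The marked particle moves at the rates $\wh q_{xy}$ and is never killed.
\item An unmarked particle $k$ moves at the rates $q_{xy}$, and jumps onto each other unmarked particle at rate $\kappa(X^k_t)/N$.
\item An unmarked particle $k$ jumps onto the marked one at rate $2\kappa(X^k_t)/N$. The mark then stays where it is or passes to $k$, with probability $1/2$ each.
\end{enumerate}
Note that an unmarked particle $k$ is still killed at total rate $\kappa(X^k_t)$. Passing the mark does not change its position, so
\begin{equation}\label{eq:exact}
\text{under $\hP$, the process $X^{\xi_t}_t$, $t\ge0$, has exactly the distribution of $Y^\infty_{\mu^N_0}$.}
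\end{equation}
Let $B_t$ be the number of killings in $[0,t]$, and let
\[
W_t=\e^{\gamma t}\Big(1-\frac1N\Big)^{B_t}\,\frac{\mu^N_t(h)}{\mu^N_0(h)} .
\]

\begin{lemma}\label{lem:W}
For every $t\ge 0$, every $j$ and every bounded function $\Phi$ of the history on $[0,t]$,
\begin{equation}\label{eq:lik}
\hE\big(\Phi\,\bl_{\{\xi_t=j\}}\big)=\E\big(\Phi\,W_t\,\pi_j(\X_t)\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:W}
\E|W_t-1|\le C\sqrt{t/N}.
\end{equation}
\end{lemma}

\begin{proof}
The mark follows a line of descent. So a history and an index $j$ determine exactly one trajectory of the marked system with $\xi_t=j$, in which $\xi_s$ is the ancestor of $j$ at time $s$. The density of a trajectory of a jump process is the product of the initial probability, the rates of the events that occur, and $\exp(-\int_0^t\text{total rate})$. We divide the $\hP$-density of the marked trajectory by the $\P$-density of the history.
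\begin{itemize}
\item The choice of $\xi_0$ contributes $h(x_{\xi_0})/\sum_ih(x_i)$.
\item The moves of the marked particle contribute a product of ratios $h(y)/h(x)$, which telescopes to $h(X^j_t)/h(x_{\xi_0})$.
\item Each killing, with its target and the subsequent holder of the mark specified, has rate $\kappa(X^k_s)/N$ instead of $\kappa(X^k_s)/(N-1)$. This contributes $(1-1/N)^{B_t}$.
\item By \eqref{eq:h}, the total rate is smaller by $\gamma$ under $\hP$. This contributes $\e^{\gamma t}$.
\end{itemize}
The product of the four factors is $W_t\pi_j(\X_t)$, which proves \eqref{eq:lik}.

Summing over $j$ shows that $W_t$ is the density of $\hP$ with respect to $\P$ on $\F_t$. Hence $W$ is a $\P$-martingale with $W_0=1$. On compact intervals it is bounded and has finite variation. Events occur at rate at most $CN$, and each changes $W$ by at most $CW_{s-}/N$. Therefore
\[
\E W_t^2=1+\E\sum_{s\le t}(W_s-W_{s-})^2\le1+\frac CN\int_0^t\E W_s^2\,ds .
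\]
Gronwall's inequality gives $\E(W_t-1)^2\le\e^{Ct/N}-1$, and \eqref{eq:W} follows for $t\le N$. For $t>N$ use $\E|W_t-1|\le2$.
\end{proof}

\section{The asymptotic distribution of the spine}\label{sec:main}

Part (ii) of the next theorem contains the main result of \cite{BB}, which is Theorem 5.1 there.

\begin{theorem}\label{thm:main}
{\rm(i)} For all $N\ge2$, $\x\in F^N$ and $t\ge0$, the total variation distance between the distributions on $[0,t]$ of $(\text{history},\chi)$ under $\P$ and of $(\text{history},\xi)$ under $\hP$ is at most $C\sqrt{(1+t)/N}$.

{\rm(ii)} If $\mu^N_0\to\mu$ as $N\to\infty$, then $J^N$ converges to $Y^\infty_\mu$ in total variation on every bounded time interval, and hence weakly in the Skorokhod space $D([0,\infty),F)$.
\end{theorem}

\begin{proof}
Let $p_i(\x)=\P_\x(\chi_0=i)$. By the Markov property,
\begin{equation}\label{eq:markov}
\P(\chi_t=j\mid\F_t)=p_j(\X_t).
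\end{equation}
For $A\subset\{1,\dots,N\}$ write $p_A=\sum_{i\in A}p_i$ and $\pi_A=\sum_{i\in A}\pi_i$, and let
\[
\delta=\max_{\x,\,A}\,|p_A(\x)-\pi_A(\x)|.
\]

{\it Step 1}. Choose $\x$ and $A$ which attain the maximum. Both $p$ and $\pi$ have total mass one, so after passing to the complement we may assume that $|A|\ge N/2$. Start the system from $\x$ and let $A'$ be the set of descendants of $A$ at time $1$. A line of descent starts in $A$ if and only if it lies in $A'$ at time $1$. Applying this to $\chi$ and to $\xi$, we obtain from \eqref{eq:markov} and \eqref{eq:lik} that
\[
p_A(\x)=\E\,p_{A'}(\X_1),\qquad \pi_A(\x)=\E\big(W_1\,\pi_{A'}(\X_1)\big).
\]
It follows that
\begin{equation}\label{eq:one}
\delta\le\E\,|p_{A'}(\X_1)-\pi_{A'}(\X_1)|+\E|W_1-1| .
\end{equation}

Let $m=\min_{y\in F}\#\{j\in A':X^j_1=y\}$. For each site $y$ occupied at time $1$, let $a(y)\in[m/N,1]$ be the fraction of the particles at $y$ that belong to $A'$, and let $\sigma(y)$ be the sum of $p_j(\X_1)-\pi_j(\X_1)$ over all particles $j$ at $y$. By symmetry, the terms of this sum are equal. The numbers $\sigma(y)$ add up to $0$, and their positive and negative parts each add up to at most $\delta$. Hence
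\[
|p_{A'}(\X_1)-\pi_{A'}(\X_1)|=\Big|\sum_y a(y)\sigma(y)\Big|=\Big|\sum_y\Big(a(y)-\frac mN\Big)\sigma(y)\Big|\le\Big(1-\frac mN\Big)\delta .
\]
Substituting this in \eqref{eq:one} and using \eqref{eq:W}, we find that
\begin{equation}\label{eq:key}
\delta\le\Big(1-\frac{\E m}N\Big)\delta+\frac C{\sqrt N}.
\end{equation}

{\it Step 2}. To bound $m$ from below, we count only particles that have not yet been killed. Let $S_y$ be the number of $i\in A$ such that particle $i$ is not killed during $[0,1]$ and $X^i_1=y$. All these particles belong to $A'$. Particles are independent until their first killings, so $S_y$ is a sum of $|A|$ independent indicators. Its variance is at most $N/4$ and its mean is at least $cN/2$, where $c=\min_{x,z\in F}\P(Y_1=z\mid Y_0=x)>0$. Thus
\[
\E m\ge\E\min_yS_y\ge\frac{cN}2-\sum_y\E|S_y-\E S_y|\ge\frac{cN}2-\frac{n\sqrt N}2 .
\]
For $N\ge4n^2/c^2$ this is at least $cN/4$, and \eqref{eq:key} gives $\delta\le C/\sqrt N$. For smaller $N$ the same bound holds with a larger $C$, since $\delta\le1$.

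{\it Step 3}. Now let the initial configuration be arbitrary. In either system, the distinguished line on $[0,t]$ is determined by the history and by its endpoint. By \eqref{eq:markov} and \eqref{eq:lik}, the distance in (i) equals
\[
\frac12\,\E\sum_j\big|p_j(\X_t)-W_t\,\pi_j(\X_t)\big|\le\delta+\frac12\,\E|W_t-1|\le C\sqrt{\frac{1+t}N}.
\]
This proves (i). Part (ii) follows from (i) and \eqref{eq:exact}, because $Y^\infty_{\mu^N_0}$ and $Y^\infty_\mu$ have the same rates and the initial distribution of the former converges to that of the latter.
\end{proof}

\section{The branching rate and the side branches}\label{sec:side}

Assume that $\mu^N_0\to\mu$. Let $\mu_t$ be the distribution of $Y_t$ given $\{\zeta>t\}$ when $Y_0$ has distribution $\mu$, and let $\lambda_t=\mu_t(\kappa)$. Differentiating $\mu\e^{tQ}$ and its total mass, we see that
\begin{equation}\label{eq:ode}
\frac{d}{dt}\mu_t=b(\mu_t),\quad\text{where } b(\nu)=\nu Q+\nu(\kappa)\nu,\qquad\text{and}\qquad \P_\mu(\zeta>t)=\e^{-\int_0^t\lambda_sds}.
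\end{equation}

Consider the branching process whose individuals move independently as $Y$, die on hitting $0$, and at rate $\lambda_t$ give birth to a new individual at their current position. We call these individuals \emph{ordinary}. Let $\calD(s,x)$ be the distribution of the tree founded by one of them at time $s$ and site $x$. Let $\T$ be the tree which consists of a spine moving as $Y^\infty_\mu$ and of side branches. The side branches are born on the spine at the points of an independent Poisson process of intensity $2\lambda_t$. Given their times $s$ and places $x$ of birth, they are independent with distributions $\calD(s,x)$.

Let $\T^N$ be the tree of all descendants of $\chi_0$ in the Fleming-Viot process, with their positions and with the spine distinguished. We erase the particle indices and number the individuals in order of birth. At a branching point on the spine, the line that continues the spine counts as the parent. Elsewhere the parent is the particle that was jumped on.

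\begin{theorem}\label{thm:tree}
On every bounded time interval, $\T^N$ converges to $\T$ in total variation.
\end{theorem}

\begin{proof}
Fix $t$. By Theorem \ref{thm:main}(i), we may work under $\hP$, with $\xi$ in place of $\chi$.

{\it Step 1}. We first repeat the standard argument of Kurtz \cite{K}. Under $\hP$, and also under $\P$, the drift of $\mu^N_s$ is $b(\mu^N_s)+O(1/N)$. Indeed, the motion and removal of particles contribute $\mu^N_sQ$, their reinsertion contributes $\mu^N_s(\kappa)\mu^N_s$, and the marked particle and the exclusion of self-jumps affect only the error term. The martingale part has jumps of size $O(1/N)$ at rate $O(N)$, so its $L^2$ norm at time $s$ is $O(\sqrt{s/N})$. The function $b$ is Lipschitz on probability vectors. By \eqref{eq:ode} and Gronwall's inequality,
\begin{equation}\label{eq:lln}
\sup_{s\le t}\hE|\mu^N_s-\mu_s|\to0,\qquad \sup_{s\le t}\E|\mu^N_s-\mu_s|\to0 .
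\end{equation}

{\it Step 2}. Suppose that $\T^N$ has $K$ living individuals at time $s$, including the spine. Let $\Lambda_s=\frac1N\sum_k\kappa(X^k_s)$, where $k$ ranges over the particles outside $\T^N$. By (a)--(c), individuals move at the same rates in $\T^N$ as in $\T$. The remaining events have the following rates.
\[
\begin{array}{l|c|c}
 &\T&\T^N\\ \hline
\text{the spine gives birth, and no individual dies}&2\lambda_s&2\Lambda_s\\
\text{a given ordinary individual gives birth, and none dies}&\lambda_s&\Lambda_s\\
\text{a given ordinary individual at $x$ dies, and none is born}&\kappa(x)&\kappa(x)(1-K/N)\\
\text{it dies, and one is born at the same moment}&0&\kappa(x)K/N
\end{array}
\]
Since $|\Lambda_s-\lambda_s|\le C|\mu^N_s-\mu_s|+CK/N$, the absolute differences of the rates add up to at most $CK|\mu^N_s-\mu_s|+CK^2/N$.

Couple the particle system with $\T$ in the usual way. The two spines start from the same site with probability $1-o(1)$. As long as the trees agree, each event occurs in both at the smaller of its two rates, and in just one at the excess rate. (If several transitions of the particle system cause the same event in $\T^N$, the common rate is shared among them in proportion to their rates.) For any $L$, the probability that the trees differ on $[0,t]$ is then at most
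\[
o(1)+\P(\text{$\T$ has more than $L$ individuals by time $t$})+C\int_0^t\Big(L\,\hE|\mu^N_s-\mu_s|+\frac{L^2}N\Big)ds .
\]
Let $N\to\infty$, using \eqref{eq:lln}, and then $L\to\infty$. The middle term tends to $0$ because the birth rates in $\T$ are bounded.
\end{proof}

Let $M^J_t$ be the number of branching points on the spine in $[0,t]$, and let $M^i_t$ be the number of jumps onto particle $i$ in $[0,t]$. Let $\Z_k$ be the $k$-th side branch of the spine, followed for all time. The next result contains Proposition 5.2 and Theorems 5.4 and 5.6 of \cite{BB}.

\begin{corollary}\label{cor}
{\rm(i)} On bounded time intervals, $M^J$ converges in total variation to a Poisson process of intensity $2\lambda_t$, and $M^i$, for fixed $i$, to one of intensity $\lambda_t$.

{\rm(ii)} Let $\rho_k$ be the distribution of the $k$-th point of a Poisson process of intensity $2\lambda_t$. The distribution of $\Z_k$ converges in total variation to
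\[
\int_0^\infty\sum_{x\in F}\calD(s,x)\,\P\big(Y^\infty_\mu(s)=x\big)\,\rho_k(ds).
\]
\end{corollary}

\begin{proof}
The claim about $M^J$ is part of Theorem \ref{thm:tree}. The process $M^i$ has intensity $\mu^N_s(\kappa)+O(1/N)$ under $\P$, so \eqref{eq:lln} and the coupling used above give the rest of (i).

Part (ii) follows from Theorem \ref{thm:tree} once we know that the $k$-th side branch of $\T$ is born and dies out in finite time, a.s. It is born because $\int_0^\infty\lambda_sds=\infty$, by \eqref{eq:ode}. For extinction we argue as in \cite[Remark 5.5]{BB}. Under $\calD(s,x)$, the mean population size at time $u>s$ is
\[
\e^{\int_s^u\lambda_rdr}\,\P_x(\zeta>u-s)=\frac{\P_\mu(\zeta>s)\,\P_x(\zeta>u-s)}{\P_\mu(\zeta>u)} .
\]
This is bounded in $u$, since $\e^{uQ}h=\e^{-\gamma u}h$ shows that the probability of $\{\zeta>u\}$ is within constant factors of $\e^{-\gamma u}$ for every initial distribution on $F$. By Fatou's lemma, a.s.\ there is $L$ such that the population size is at most $L$ at infinitely many integer times. A population of size at most $L$ dies out within one unit of time with probability bounded below by a positive number depending on $L$. By L\'evy's zero-one law, extinction is certain.
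\end{proof}

\begin{remark}
In the July 2015 version of \cite{BB}, Theorem 5.6 is printed with intensity $\lambda_t$ in the definition of the distribution that we call $\rho_k$. It should be $2\lambda_t$, in agreement with Theorem 5.4 there.
\end{remark}

\end{document}
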